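\documentclass[11pt,reqno]{amsart}

\usepackage{mathtools,amssymb,amsthm}
\usepackage[width=5.65in,height=8.0in,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\os}{\overline{\mathrm{OS}}}
\newcommand{\OLambda}{\overline{\Lambda}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Denham and Udanshive for the cohomology of the Orlik--Solomon algebra of a Schubert matroid. We show that the matroids satisfying their formula are closed under adding a coloop and under truncation. These two operations generate the Schubert matroids. The argument needs only the defining relations of the algebra and an Euler characteristic, and it works over any field. Separately, we answer a question of theirs by proving the formula for all loopless matroids with a unique minimal nonempty cyclic flat.
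\end{abstract}

\title[Schubert arrangements and truncation]{Resonance of Schubert arrangements by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\M$ be a loopless matroid on a finite set $E$, and let $\kk$ be a field. Write $\OS(\M)$ and $\os(\M)$ for its Orlik--Solomon algebra and reduced Orlik--Solomon algebra over $\kk$. When $\M$ comes from a complex hyperplane arrangement, these are the cohomology rings of the complement and of its projectivization~\cite{OS80}.

For $F\subseteq E$, let $\Delta_F\subseteq\kk^E$ be the space of vectors that are supported on $F$ and have coordinate sum zero. Multiplication by $w\in\Delta_E$ is a differential on $\os(\M)$. The resulting complex is a combinatorial model for cohomology with coefficients in a rank-one local system~\cite{ESV92}, and the loci of $w$ where its cohomology jumps are the \emph{resonance varieties} of $\M$. Yuzvinsky~\cite{Yu95} treated uniform matroids, and Falk and Yuzvinsky~\cite{FY07} described degree-one resonance of complex arrangements by means of multinets. Much less is known in higher degrees: see~\cite{De16,Su25}.

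Denham and Udanshive~\cite{DU26} recently determined this cohomology, in every degree, for Schubert matroids. The purpose of this note is to give a short proof of their theorem. In the statement, $\beta$ is Crapo's invariant, and the shift $[1-d]$ raises degrees by $d-1$.

\begin{definition}[{\cite[Def.\ 1.1]{DU26}}]\label{def:formula}
A loopless matroid $\M$ satisfies the \emph{convolution resonance formula} if every nonzero $w\in\Delta_E$ admits an isomorphism of graded vector spaces
\begin{equation}\label{eq:formula}
H^\bullet(\os(\M),w)\cong
\bigoplus_{\substack{F\text{ connected flat}\\ w\in\Delta_F}}
\kk^{\beta(\M|_F)}\otimes_\kk\OS(\M/F)[1-\rk F].
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Thm.\ 1.2]{DU26}}]\label{thm:main}
The convolution resonance formula holds for every loopless Schubert matroid.
\end{theorem}

The proof in~\cite{DU26} assumes $\operatorname{char}\kk\neq2$. It identifies $\os(\M)$ with an exterior face ring, moves $w$ to a generator by an automorphism, and matches monomial bases of the two sides through basis activities and a bijection of lattice paths. This also produces explicit cocycles, which we do not attempt to do. We replace all of these steps by the following statement about arbitrary matroids, valid in any characteristic.

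\begin{theorem}\label{thm:closure}
Suppose a nonempty loopless matroid $\M$ satisfies the convolution resonance formula. Then so do
\begin{enumerate}
\item the matroid $\M\oplus\U_{1,1}$ obtained by adding a coloop, and
\item the truncation $\tau\M$, provided that $\rk\M\geq2$.
\end{enumerate}
\end{theorem}

The reason is simple. Adding a coloop either doubles both sides of~\eqref{eq:formula} or makes both zero. Truncation changes neither side below the new top degree, and the two sides have the same Euler characteristic for every matroid, so the top degree takes care of itself.

The ingredients are classical. That coloops and truncation generate the Schubert matroids is a variant of a result of Crapo~\cite{Cr65}, recorded by Fife and Oxley~\cite[Thm.\ 1.4]{FO17}. The Euler characteristic of the left side of~\eqref{eq:formula}, and the behaviour of resonance under sums and truncation, appear in Denham's paper~\cite[\S\S3.3, 4.1, 4.2]{De16}, where they are applied to uniform matroids, among others. What we add is the observation that the right side obeys the same rules.

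Theorems~\ref{thm:main} and~\ref{thm:closure} are proved in \S\ref{sec:proof}, after we fix definitions in \S\S\ref{sec:OS}--\ref{sec:schubert}. The last section, which plays no part in these proofs, answers a question from~\cite{DU26}.

\section{Orlik--Solomon algebras}\label{sec:OS}

\subsection{Definitions}
Let $\Lambda_E$ be the exterior algebra of $\kk^E$, with generators $e_i$ for $i\in E$, and let $\OLambda_E$ be the exterior algebra of $\Delta_E$. Let $\partial$ be the graded derivation of $\Lambda_E$ with $\partial e_i=1$. For $C\subseteq E$, let $e_C$ be the product of the $e_j$ with $j\in C$, in some fixed order. For any $i\in C$ we have
\begin{equation}\label{eq:product}
\partial e_C=\pm\prod_{j\in C\setminus i}(e_j-e_i),
\end{equation}
an element of $\OLambda_E$ of degree $\abs{C}-1$. The algebras $\OS(\M)$ and $\os(\M)$ are the quotients of $\Lambda_E$ and $\OLambda_E$, respectively, by the relations $\partial e_C=0$, where $C$ runs over the circuits of $\M$. For the empty matroid, $\OS(\M)=\kk$.

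Write $\pi(\M;t)$ and $\overline\pi(\M;t)$ for their Hilbert series. If $i\in E$, then $\Lambda_E=\OLambda_E\oplus e_i\OLambda_E$. Since the relations lie in $\OLambda_E$, it follows that
\begin{equation}\label{eq:cone}
\pi(\M;t)=(1+t)\,\overline\pi(\M;t)\qquad\text{whenever }E\neq\varnothing.
\end{equation}
We use two standard facts about a loopless matroid $\M$ of rank $r$. First, $\pi(\M;t)$ is the Poincar\'e polynomial $\sum_F\mu(\varnothing,F)(-t)^{\rk F}$ of the lattice of flats, and has degree $r$ (\cite{OS80}; see also~\cite[\S7.10]{Bj92}). Second, for $r\geq1$, Crapo's invariant~\cite{Cr67} is given by
\begin{equation}\label{eq:beta}
(-1)^{r-1}\beta(\M)=\overline\pi(\M;-1),
\end{equation}
and it vanishes when $\M$ is disconnected.

\subsection{Resonance}
For nonzero $w\in\Delta_E$, the two sides of~\eqref{eq:formula} have Hilbert series
\begin{align*}
h(\M,w;t)&:=\sum_{q\geq0}\dim_\kk H^q(\os(\M),w)\,t^q,\\
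f(\M,w;t)&:=\sum_{\substack{F\text{ connected flat}\\ w\in\Delta_F}}
\beta(\M|_F)\,t^{\rk F-1}\,\pi(\M/F;t).
\end{align*}
Thus the convolution resonance formula says exactly that $h=f$ for all such $w$. We often omit $t$ from the notation. Every flat in the second sum has at least two elements, because $w\neq0$, and each contraction $\M/F$ by a flat is loopless.

\section{Schubert matroids}\label{sec:schubert}

Let $E$ be linearly ordered, and let $S=\{s_1<\dots<s_r\}\subseteq E$. The bases of the \emph{Schubert matroid} $\M_{S,E}$ are the sets $\{b_1<\dots<b_r\}\subseteq E$ with $b_i\geq s_i$ for all $i$. For nonempty $E$, this matroid is loopless exactly when $\min E\in S$.

The \emph{truncation} $\tau\M$ of a matroid $\M$ of rank $r+1$ has the same ground set, and its independent sets are those of $\M$ of size at most $r$. The next lemma is well known~\cite{Cr65,FO17}; we include the proof for convenience.

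\begin{lemma}\label{lem:build}
Let $c=\max E$ and $\M'=\M_{S\setminus c,\,E\setminus c}$. Then $\M_{S,E}$ equals $\M'\oplus\U_{1,1}$ if $c\in S$, and $\tau(\M'\oplus\U_{1,1})$ if $c\notin S$.
\end{lemma}

\begin{proof}
A set $I$ is independent in $\M_{S,E}$ if and only if $\abs{I_{\leq j}}\leq\abs{S_{\leq j}}$ for all $j\in E$. Indeed, for $\abs I=r$ this restates the definition. The inequalities pass to subsets, and when $\abs I<r$ they are preserved by adding to $I$ the largest element of $E\setminus I$.

The inequalities with $j<c$ say that $I$ is independent in $\M'\oplus\U_{1,1}$, a matroid of rank $\abs{S\setminus c}+1$. The remaining one says that $\abs I\leq\abs S$. It is redundant if $c\in S$, and it truncates if $c\notin S$.
\end{proof}

\section{Resonance for Schubert arrangements}\label{sec:proof}

\subsection{The top degree}
We first note that one coefficient of the formula never needs to be checked.

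\begin{lemma}\label{lem:top}
Let $\M$ be a loopless matroid of rank $r$, and let $w\in\Delta_E$ be nonzero. If $h(\M,w)\equiv f(\M,w)\pmod{t^{r-1}}$, then $h(\M,w)=f(\M,w)$.
\end{lemma}

\begin{proof}
Both polynomials have degree at most $r-1$, so it suffices to show that they agree at $t=-1$. A complex and its cohomology have the same Euler characteristic, so $h(\M,w;-1)=(-1)^{r-1}\beta(\M)$ by~\eqref{eq:beta}. In $f(\M,w;-1)$, all terms with $F\neq E$ vanish by~\eqref{eq:cone}. What remains is $(-1)^{r-1}\beta(\M)$: this is the term $F=E$ if $\M$ is connected, and it is zero otherwise.
\end{proof}

\subsection{Coloops and truncation}

\begin{proof}[Proof of Theorem~\ref{thm:closure}(1)]
Let $\N=\M\oplus\U_{1,1}$, with new element $c$. The matroids $\M$ and $\N$ have the same circuits. So, for any $x\in\Delta_{E\cup c}\setminus\Delta_E$, the algebra $\os(\N)$ is obtained from $\os(\M)$ by freely adjoining the exterior variable $x$:
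\begin{equation}\label{eq:coloop}
\os(\N)=\os(\M)\oplus x\cdot\os(\M).
\end{equation}
The connected flats of $\N$ are those of $\M$, together with $\{c\}$. Let $w\in\Delta_{E\cup c}$ be nonzero.

If $w\notin\Delta_E$, take $x=w$. Multiplication by $w$ maps the first summand of~\eqref{eq:coloop} isomorphically onto the second, so $h(\N,w)=0$. No connected flat $F$ of $\N$ has $w\in\Delta_F$, so $f(\N,w)=0$ too.

If $w\in\Delta_E$, then~\eqref{eq:coloop} is a direct sum of complexes, and $h(\N,w)=(1+t)\,h(\M,w)$. For each flat $F$ of $\M$, the matroid $\N/F$ is $\M/F$ with a coloop added, so likewise $\pi(\N/F)=(1+t)\,\pi(\M/F)$. Hence $f(\N,w)=(1+t)\,f(\M,w)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}(2)]
Let $\rk\M=r+1$ with $r\geq1$, and let $w\in\Delta_E$ be nonzero. The matroids $\M$ and $\tau\M$ have the same circuits of size at most $r$. Their Orlik--Solomon algebras, reduced or not, therefore coincide in degrees at most $r-1$. Since $H^q$ depends only on degrees up to $q+1$, we get
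\begin{equation}\label{eq:trunc}
\pi(\tau\M)\equiv\pi(\M)\pmod{t^r},\qquad
h(\tau\M,w)\equiv h(\M,w)\pmod{t^{r-1}}.
\end{equation}

Now consider $f$ modulo $t^{r-1}$. For either matroid, only flats $F$ of rank at most $r-1$ contribute. These flats are the same for $\M$ and $\tau\M$, with the same restrictions, and $(\tau\M)/F=\tau(\M/F)$ has rank $r-\rk F$. The first congruence in~\eqref{eq:trunc}, applied to $\M/F$, gives
\[
t^{\rk F-1}\,\pi((\tau\M)/F)\equiv t^{\rk F-1}\,\pi(\M/F)\pmod{t^{r-1}}.
\]
Consequently,
\[
f(\tau\M,w)\equiv f(\M,w)=h(\M,w)\equiv h(\tau\M,w)\pmod{t^{r-1}}.
\]
Since $\tau\M$ is loopless of rank $r$, Lemma~\ref{lem:top} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $\abs E$. If $\abs E\leq1$, then $\Delta_E=0$ and there is nothing to prove. Otherwise, the Schubert matroid $\M'$ of Lemma~\ref{lem:build} is nonempty and loopless, so it satisfies the formula by induction. By Theorem~\ref{thm:closure}, so do $\M'\oplus\U_{1,1}$ and its truncation, and one of these is $\M_{S,E}$.
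\end{proof}

\begin{example}
Take $S=\{1,3,4,6\}$, $E=\{1,\dots,7\}$ and $w=e_1+e_2-e_3-e_4$, as in~\cite{DU26}. We add the elements in order. On $\{1,\dots,4\}$, the element $4$ is a coloop in the support of $w$, so $h=0$. Adding the free element $5$ gives rank $3$ and $\beta=1$, so $h=t^2$. The coloop $6$ gives $h=t^2+t^3$. Adding the free element $7$ gives rank $4$ and $\beta=3$. Now $h\equiv t^2\pmod{t^3}$ and $h$ takes the value $-3$ at $t=-1$, so $h=t^2+4t^3$. In $f$, the flat $\{1,\dots,5\}$ contributes $t^2(1+t)$ and $E$ contributes $3t^3$.
\end{example}

\section{Further directions}\label{sec:last}

Theorem~\ref{thm:closure} turns any nonempty matroid that satisfies~\eqref{eq:formula} into an infinite family of them, and one can look for other starting points. Denham and Udanshive~\cite[Question 4.9]{DU26} ask for further examples with a unique minimal nonempty cyclic flat. In fact every such loopless matroid is an example, since an element of that flat lies in the closure of every circuit.

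\begin{proposition}\label{prop:cofree}
Let $\M$ be a loopless matroid in which some element $p$ lies in the closure of every circuit. Then $\M$ satisfies the convolution resonance formula.
\end{proposition}

These matroids are the free coextensions. Unlike the argument of \S\ref{sec:proof}, this one uses a face ring. Its first paragraph reproves~\cite[Cor.\ 1.5]{DU26}, and the splitting in its second paragraph is that of Aramova--Avramov--Herzog~\cite{AAH00} and Papadima--Suciu~\cite{PS09}. We also need the fact that the independence complex of a matroid is shellable, so that its reduced cohomology is concentrated in the top dimension~\cite[\S\S7.3, 7.8]{Bj92}.

\begin{proof}
Let $\N=\M/p$. The vectors $b_i=e_i-e_p$, for $i\neq p$, form a basis of $\Delta_E$. If $D$ is dependent in $\N$, then $D\cup p$ contains a circuit of $\M$, so the monomial $b_D=\pm\partial e_{D\cup p}$ vanishes in $\os(\M)$ by~\eqref{eq:product}. Conversely, let $C$ be a circuit of $\M$. If $p\in C$, then $\partial e_C=\pm b_{C\setminus p}$, and $C\setminus p$ is dependent in $\N$. If $p\notin C$, then $\partial e_C=\sum_{i\in C}\pm b_{C\setminus i}$, and each $C\setminus i$ is dependent in $\N$ because it spans $p$. So $\os(\M)$ has a basis of monomials $b_J$, where here and below $J$ runs over the independent sets of $\N$.

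Write a nonzero $w\in\Delta_E$ as $\sum_{i\in W}w_ib_i$, with all $w_i\neq0$. The complex $(\os(\M),w)$ splits as a direct sum according to the value of $I=J\setminus W$. After rescaling the $b_i$, the summand for $I$ is a shift of the augmented cochain complex of the independence complex of $(\N/I)|_W$. Its cohomology thus lies in its top degree, which is $\rk_\N(I\cup W)=\rk_\N(J\cup W)$. Taking the Euler characteristic of each summand gives
\begin{equation}\label{eq:hcofree}
h(\M,w;-t)=\sum_J(-1)^{\abs J}\,t^{\rk_\N(J\cup W)}.
\end{equation}

A connected flat $F$ with $w\in\Delta_F$ contains a circuit, and hence contains $p$. Since $\beta$ vanishes on disconnected matroids, we may take the sum defining $f$ over all flats $F\supseteq W\cup p$. For these, the first paragraph applies to $\M|_F$, and~\eqref{eq:beta} gives $(-1)^{\rk F-1}\beta(\M|_F)=\sum_{J\subseteq F}(-1)^{\abs J}$. Therefore
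\[
f(\M,w;-t)=\sum_J(-1)^{\abs J}\sum_{F\supseteq J\cup W\cup p}t^{\rk F-1}\,\pi(\M/F;-t).
\]
We have $t^{\rk F}\pi(\M/F;-t)=\sum_{G\supseteq F}\mu(F,G)\,t^{\rk G}$, summed over flats $G$. By M\"obius inversion, the inner sum above equals $t^{\rk_\M(J\cup W\cup p)-1}=t^{\rk_\N(J\cup W)}$, which matches~\eqref{eq:hcofree}.
\end{proof}

\begin{thebibliography}{AAH00}

\bibitem[AAH00]{AAH00}
A.~Aramova, L.~L. Avramov, and J.~Herzog, \emph{Resolutions of monomial ideals and cohomology over exterior algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 579--594.

\bibitem[Bj\"o92]{Bj92}
A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, Matroid applications, Cambridge Univ. Press, 1992, pp.~226--283.

\bibitem[Cra65]{Cr65}
H.~H. Crapo, \emph{Single-element extensions of matroids}, J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 55--65.

\bibitem[Cra67]{Cr67}
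H.~H. Crapo, \emph{A higher invariant for matroids}, J. Combinatorial Theory \textbf{2} (1967), 406--417.

\bibitem[Den16]{De16}
G.~Denham, \emph{Higher resonance varieties of matroids}, Configuration spaces, Springer INdAM Ser., vol.~14, Springer, 2016; arXiv:1503.05177.

\bibitem[DU26]{DU26}
G.~Denham and P.~Udanshive, \emph{Resonance varieties of Schubert arrangements}, arXiv:2611.01246 (2026).

\bibitem[ESV92]{ESV92}
H.~Esnault, V.~Schechtman, and E.~Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. \textbf{109} (1992), 557--561.

\bibitem[FO17]{FO17}
T.~Fife and J.~Oxley, \emph{Laminar matroids}, European J. Combin. \textbf{62} (2017), 206--216; arXiv:1606.08354.

\bibitem[FY07]{FY07}
M.~Falk and S.~Yuzvinsky, \emph{Multinets, resonance varieties, and pencils of plane curves}, Compos. Math. \textbf{143} (2007), 1069--1088.

\bibitem[OS80]{OS80}
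P.~Orlik and L.~Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. \textbf{56} (1980), 167--189.

\bibitem[PS09]{PS09}
S.~Papadima and A.~I. Suciu, \emph{Toric complexes and Artin kernels}, Adv. Math. \textbf{220} (2009), 441--477.

\bibitem[Suc25]{Su25}
A.~I. Suciu, \emph{Resonance varieties and Lie algebras of matroids and hyperplane arrangements}, arXiv:2509.24060 (2025).

\bibitem[Yuz95]{Yu95}
S.~Yuzvinsky, \emph{Cohomology of the Brieskorn--Orlik--Solomon algebras}, Comm. Algebra \textbf{23} (1995), 5339--5354.

\end{thebibliography}

\end{document}
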